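\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Planar graphs as trajectories of Schwarzian derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The negative trajectories of the Schwarzian derivative of a rational map define a weighted planar graph on its critical points. W.~Thurston asked which graphs arise in this way, and which inequalities the weights satisfy. We compute the signed number of rational maps with a prescribed connected weighted graph, in every degree and for all critical multiplicities, outside an explicit locally finite family of walls. It is a finite alternating sum of Clebsch--Gordan numbers, indexed by multicurves.

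We deduce that every $4$-connected planar graph of even order, and every simple triangulation whose edges all lie in perfect matchings, comes from a rational map with simple critical points. Any convex inequality for the weights on such a graph is a consequence of Edmonds' matching inequalities. These inequalities can themselves fail in degree six.

When multiple critical points are allowed, every triangulation without loops occurs. The rescaled limits of the weighted graphs are exactly the weighted graphs without loops.
\end{abstract}

\section{Introduction}

Let $f$ be a rational map of the Riemann sphere. We consider its Schwarzian derivative and the associated quadratic differential,
$$S_f=\Big(\frac{f''}{f'}\Big)'-\frac12\Big(\frac{f''}{f'}\Big)^2,\qquad q_f=-S_f(z)\,dz^2 .$$
The poles of $q_f$ are the critical points of $f$. Near a critical point of local degree $m$, the metric $|q_f|^{1/2}$ is a half-infinite cylinder of circumference
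$$\ell(m)=\pi\sqrt{2(m^2-1)} .$$
The horizontal trajectories, along which $q_f>0$, enter the pole radially. Those running from pole to pole sweep out finitely many strips. The \emph{graph} $G(f)$ has the critical points as vertices and one edge $e$ for each strip, weighted by the width $w_e$ of the strip. Counting loops twice, we have
\begin{equation}\label{vertex}
\sum_{e\ni c_i}w_e=\ell(m_i)\qquad\text{at a critical point $c_i$ of local degree $m_i$.}
\end{equation}
If the zeros of $q_f$ are simple and no horizontal trajectory has both ends at zeros, then $G(f)$ is a triangulation.

In 2010 Thurston \cite{T} asked for a characterization of the Schwarzian derivatives of rational maps. He also asked which planar graphs occur, and which convex or other inequalities they satisfy. The first question was answered by Eremenko \cite{Er} for simple critical points and by Cui, Gao, Rugh and Tan \cite{CGRT} in general. The latter authors list the trajectory structure as an open problem and mention unpublished work with Thurston on cubic maps. We know of no result on it in higher degree. The difficulty lies in the rationality of $f$: for arbitrary quadratic differentials one may prescribe both the poles and the weighted graph \cite{GW}.

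Fix an oriented sphere with $n\ge4$ marked points, and integers $m_1,\dots,m_n\ge2$. A \emph{graph} is an isotopy class of systems of arcs with disjoint interiors and ends at marked points, in which no face is a monogon or a digon. Weights are positive. A \emph{curve} is an isotopy class of simple closed curves with at least two marked points on each side. A \emph{multicurve} is a possibly empty set of disjoint curves. For a weighted graph $F$ and a curve $\g$ put
$$i(F,\g)=\sum_e w_e\,i(e,\g),$$
where $i(e,\g)$ is the geometric intersection number. A \emph{marked rational map} is a rational map whose domain is identified, up to isotopy, with the marked sphere, so that its critical points are the marked points and have local degrees $m_i$. Such maps are taken modulo M\"obius transformations of the domain and of the range.

Let $V_a$ be the irreducible representation of $SL_2(\C)$ of dimension $a$, and let $\langle a_1,\dots,a_r\rangle$ be the dimension of the space of invariants in $V_{a_1}\otimes\dots\otimes V_{a_r}$. Label the marked points by the $m_i$, and the curves of a multicurve $\Gamma$ by integers $k_\g\ge1$. Set
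$$K(\Gamma,k)=\prod_{U}\big\langle\text{labels of the marked points and boundary curves of }U\big\rangle,$$
where $U$ runs over the components of the complement of $\Gamma$. For $\Gamma=\emptyset$ this is the number of rational maps with generic prescribed critical points \cite{G,S}. Call $F$ \emph{resonant} if $i(F,\g)=\ell(k)$ for some curve $\g$ and some label $k$ with $K(\{\g\},k)\ne0$.

\begin{theorem}\label{count}
Let $F$ be a connected, non-resonant weighted graph satisfying \eqref{vertex}. The marked rational maps $f$ with $G(f)=F$ form a compact set, and their signed number is
\begin{equation}\label{formula}
N(F)=\sum_{\substack{(\Gamma,k)\\ \ell(k_\g)>i(F,\g)\text{ for all }\g\in\Gamma}}(-1)^{|\Gamma|}\,K(\Gamma,k).
\end{equation}
The sum has finitely many non-zero terms. If it does not vanish, $F$ is the graph of a rational map.
\end{theorem}

The signed number is the topological degree of $f\mapsto G(f)$ over $F$; see Section \ref{s:count}. For almost every $F$ it counts finitely many maps, each with a sign $\pm1$.

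Thurston's question was aimed first of all at maps with simple critical points. Then $n=2\deg f-2$, and the widths at every vertex add up to $L=\ell(2)=\sqrt6\,\pi$. In this case \eqref{formula} leads to perfect matchings, that is, to sets of edges covering each vertex exactly once.

\begin{theorem}\label{simple}
Let $G$ be a connected graph with $n\ge4$ vertices such that
\begin{enumerate}
\item[(i)] every edge lies in a perfect matching;
\item[(ii)] for every set $A$ of vertices with $|A|$ odd and $3\le|A|\le n-3$, some perfect matching has more than one edge leaving $A$.
\end{enumerate}
Then $G$ is the graph of a rational map with simple critical points. For every perfect matching $D$, the vector $L\mathbf 1_D$ is a limit of the weights that such maps put on $G$.

The hypotheses hold for every $4$-connected graph of even order, and for every triangulation without loops or multiple edges that satisfies {\rm(i)}.
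\end{theorem}

Thus a $4$-connected planar graph comes from a map with simple critical points if and only if its order is even. Graphs satisfying (i) and (ii) are known as \emph{bricks} and \emph{braces}, the latter being the bipartite ones.

By a theorem of Edmonds \cite{Ed}, the convex hull of the vectors $L\mathbf 1_D$ is given by $w\ge0$, the equations \eqref{vertex}, and
\begin{equation}\label{odd}
\sum_{e\text{ leaving }A}w_e\ge L\qquad\text{for }|A|\text{ odd}.
\end{equation}
So on a brick or a brace, every closed convex condition satisfied by the weights of all rational maps with simple critical points follows from these. On a brace \eqref{odd} is redundant, and there is no convex inequality other than $w\ge0$. It is natural to expect that \eqref{odd} always holds, but it does not.

\begin{theorem}\label{fail}
There is a rational map of degree $6$ with simple critical points whose graph violates \eqref{odd} for a set of three vertices.
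\end{theorem}

If the local degrees are left free, the picture is complete up to a bounded error.

\begin{theorem}\label{all}
{\rm(a)} In the graph of any rational map, every loop has width less than $\pi$.

{\rm(b)} Let $G$ be a triangulation without loops, with $n\ge4$ vertices and arbitrary positive weights $w$. For every large $t$ there is a rational map whose graph is $G$, with weights $tw+O(1)$.

{\rm(c)} A weighted graph with $n\ge 4$ vertices is a limit of rescaled graphs $t_j^{-1}G(f_j)$, where $t_j\to\infty$ and each $f_j$ has $n$ critical points, if and only if it has no loop.
\end{theorem}

Theorem \ref{count} is proved in Section \ref{s:count}. We deform $q_f$ into a differential with closed vertical trajectories that has the same shape in every long annulus, and solve the resulting problem directly. Theorem \ref{simple} is proved in Section \ref{s:match}, and Theorems \ref{fail} and \ref{all} in Section \ref{s:glue}. We do not obtain the full list of graphs for simple critical points; see Section \ref{s:open}.

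\section{Graphs of quadratic differentials}\label{s:graphs}

Write $\ell_i=\ell(m_i)$. Let $\cT$ be the Teichm\"uller space of the marked sphere, and denote by $c_1,\dots,c_n$ the marked points of $X\in\cT$. Let $\cQ\to\cT$ be the affine bundle of quadratic differentials that are holomorphic outside the $c_i$ and have leading term $(\ell_i/2\pi)^2dz^2/(z-c_i)^2$ at $c_i$. In a suitable local coordinate such a differential equals $(\ell_i/2\pi)^2d\zeta^2/\zeta^2$. Its weighted graph $G(q)$ is defined as above and satisfies \eqref{vertex}; see \cite{St}.

Let $\cA$ be the space of connected weighted graphs satisfying \eqref{vertex}. Convergence means convergence of the weight of every arc, an absent arc having weight $0$. The faces of $F\in\cA$ are discs. Hence $i(F,\g)>0$ for every curve, and for each $C$ only finitely many curves satisfy $i(F,\g)\le C$, locally uniformly in $F$.

Given $q\in\cQ$, remove a disc around each pole along a closed vertical trajectory, and glue the truncated sphere to its mirror image. This gives a holomorphic quadratic differential on a closed surface. The construction can be made continuous near any given $q$. We may therefore use the following standard facts \cite{FLP,HM}.

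The horizontal and vertical measured foliations depend continuously on $q$. A simple closed curve transverse to the horizontal foliation meets every trajectory minimally, and it realizes the infimum $i(q,\g)$ of $\int|\im\sqrt q|$ in its homotopy class $\g$.

Let $\cP$ be a pants decomposition, that is, a multicurve with $n-3$ curves. Consider the classes of measured foliations of the truncated sphere that are transverse to the boundary, have boundary measures $\ell_i$, and have positive intersection number $x_\g$ with each $\g\in\cP$. The \emph{Dehn--Thurston coordinates} $(x_\g,\tau_\g)_{\g\in\cP}$ identify this space with $(\R_{>0}\times\R)^{n-3}$. The Dehn twist around $\g$ adds $x_\g$ to $\tau_\g$. Thickening edges into strips embeds $\cA$ as an open subset; see \cite[Theorem 3.1.1]{PH} and \cite{ABC}. In particular the level sets of $i(\cdot,\g)$ are nowhere dense, so the non-resonant graphs are dense in $\cA$.

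\begin{lemma}\label{open}
{\rm(1)} The set of $q\in\cQ$ with $G(q)$ connected is open, and $G$ maps it continuously to $\cA$. On this set $i(q,\g)=i(G(q),\g)$.

{\rm(2)} If $q_j\to q$ and $G(q_j)\to F\in\cA$, then $G(q)=F$.
\end{lemma}

\begin{proof}
(1) Choose one trajectory in each strip. They cut the sphere into discs without poles, and a trajectory in such a disc is neither closed nor recurrent. So all but finitely many trajectories lie in the strips, which gives the last assertion.

The trajectories of a closed substrip persist under perturbation, because their ends enter the poles radially. Hence the edges of $G(q)$ persist and their widths are lower semicontinuous. The total width is fixed by \eqref{vertex}, so all widths are continuous.

(2) The horizontal foliation of the double of $q$ is the limit of the doubles of the $G(q_j)$. It is therefore the double of $F$, a weighted family of closed curves. The corresponding cylinders are the doubles of the strips of $q$.
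\end{proof}

Let $\mu_\g(X)$ be the largest modulus of an annulus homotopic to $\g$ in $X\smallsetminus\{c_i\}$. It is the reciprocal of the extremal length of $\g$, and is continuous in $X$. Curves with $\mu_\g>1$ are pairwise disjoint, and locally on $\cT$ only finitely many curves have $\mu_\g\ge1$.

When $\mu_\g$ is large there is a M\"obius coordinate $z$, called a \emph{neck coordinate}, in which the annulus $\{1/R<|z|<R\}$ is homotopic to $\g$, contains no marked point, and satisfies $\log R=\pi\mu_\g-O(1)$; see \cite[Theorem 2.1]{Mc}.

We measure differentials with a M\"obius invariant metric:
$$\omega_X=\sum_{i<j}\Big|\frac{dz}{z-c_i}-\frac{dz}{z-c_j}\Big|,\qquad \|q\|=\sup\frac{|q|}{\omega_X^2}.$$
In a neck coordinate, $\omega_X=O(|dz/z|)$ for $2/R<|z|<R/2$. Let $a$ be the constant term in the Laurent series of $z^2q(z)$. The Cauchy estimates give
\begin{equation}\label{laurent}
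|z^2q(z)-a|\le C_n\|q\|\,\frac{|z|+|z|^{-1}}{R}\qquad(4/R\le|z|\le R/4).
\end{equation}
Suppose that $q_j\in\cQ$ have bounded norms and $\mu_{\g_j}(X_j)\to\infty$. Along a subsequence, $q_j$ then converges in neck coordinates to some $a\,dz^2/z^2$, locally uniformly on $\C^*$. If $a=(\lambda/2\pi)^2$ with $\lambda\ge0$, we say that \emph{the necks have circumference $\lambda$}.

\begin{lemma}\label{neck}
If the necks have circumference $\lambda$, then $i(q_j,\g_j)\to\lambda$.
\end{lemma}

\begin{proof}
The integral of $|\im\sqrt{q_j}|$ over the unit circle tends to $\lambda$. This suffices if $\lambda=0$. If $\lambda>0$, the unit circle is transverse to the horizontal foliation for large $j$.
\end{proof}

\begin{lemma}\label{compact}
Suppose that $G(q_j)\to F\in\cA$, and that $\|q_j\|$ and $\sup_\g\mu_\g(X_j)$ are bounded. Then a subsequence converges in $\cQ$ to a differential with graph $F$.
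\end{lemma}

\begin{proof}
By Mumford's compactness theorem there are mapping classes $g_j$, fixing the marked points, such that a subsequence of $g_jq_j$ converges. Then $i(g_jG(q_j),\delta)$ is bounded for each curve $\delta$. For large $j$, each edge $e$ of $F$ is an edge of $G(q_j)$ with weight bounded below. So $i(g_je,\delta)$ is bounded.

Letting $\delta$ run over a finite filling family, we find only finitely many possibilities for the arcs $g_je$. Since the faces of $F$ are discs, there are only finitely many possibilities for $g_j$. Thus a subsequence of $q_j$ converges, and Lemma \ref{open}(2) applies.
\end{proof}

\section{Schwarzian derivatives in a long annulus}

Let $\cH$ be the space of marked rational maps. The critical values, modulo M\"obius transformations, are local coordinates on it. So $\cH$ is a complex manifold of dimension $n-3$. The map $f\mapsto q_f$ identifies it with a subset of $\cQ$, which is closed by the criterion of \cite{CGRT}.

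Let $V$ be the space of invariants in $V_{m_1}\otimes\dots\otimes V_{m_n}$. Let $J_i^1,J_i^2,J_i^3$ be the Hermitian spin operators of the $i$th factor. Put $\Omega_{ij}=\sum_aJ_i^aJ_j^a$, so that $\Omega_{ii}=(m_i^2-1)/4$. The \emph{Gaudin operators} on $V$ are the values of
$$Q(z)=2\sum_{i,j}\frac{\Omega_{ij}}{(z-c_i)(z-c_j)} .$$

\begin{theorem}[\cite{SV,MTV}]\label{gaudin}
The operators $Q(z)$ commute. For any distinct $c_1,\dots,c_n$, their joint eigenvalues are exactly the functions $-S_f(z)$, where $f$ has local degree $m_i$ at $c_i$ and no other critical point. For generic $c_i$ the joint spectrum is simple.
\end{theorem}

We may assume $V\neq0$, since otherwise $\cH$ is empty and every $K(\Gamma,k)$ vanishes. On $V$ we have $\sum_j\Omega_{ij}=0$. Hence
$$Q(z)\,dz^2=2\sum_{i,j}\Omega_{ij}\eta_i\eta_j,\qquad \eta_i=d\log\frac{z-c_i}{z-c_n}.$$
This expression is M\"obius invariant, and $|\eta_i|\le\omega_X$. Therefore \emph{the norm $\|q\|$ is bounded on $\cH$}. It follows that the holomorphic projection $\cH\to\cT$ is proper and finite, of degree $\dim V$.

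For a curve $\g$, let $A$ be the set of marked points on one side, and put $C_\g=2\sum_{i,j\in A}\Omega_{ij}$. These Casimir operators are Hermitian, and they commute when the curves are disjoint. The eigenvalues of $C_\g$ have the form
$$(k^2-1)/2=(\ell(k)/2\pi)^2 .$$
For a multicurve $\Gamma$, the joint eigenspace with labels $k$ has dimension $K(\Gamma,k)$. The degeneration of Gaudin operators to Casimir operators is well known; see for instance \cite{R}. We need it in the following form.

\begin{lemma}\label{label}
There is $M_0>1$ with the following properties.

{\rm(1)} On $\{q\in\cH:\mu_\g>M_0\}$ there is a locally constant label $k_\g$, with $K(\{\g\},k_\g)\ne0$, such that in a neck coordinate
$$z^2q(z)=(\ell(k_\g)/2\pi)^2+O(1/R)$$
on compact subsets of $\C^*$, uniformly in $q$ and $\g$.

{\rm(2)} Over $\{X:\mu_\g>M_0\text{ for all }\g\in\Gamma\}$, the part of $\cH$ with labels $k$ has degree $K(\Gamma,k)$.
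\end{lemma}

\begin{proof}
In a neck coordinate, $1/(z-c_i)=1/z+O(1/R)$ for the inner marked points, and $1/(z-c_i)=O(1/R)$ for the outer ones. So $z^2Q(z)=C_\g+O(1/R)$. Only finitely many operators $C_\g$ occur, so all estimates are uniform.

Let $v$ be a unit eigenvector belonging to $q$. Since $C_\g$ is Hermitian, $z^2q(z)$ is within $O(1/R)$ of one of its eigenvalues, and $v$ is within $O(1/R)$ of the corresponding eigenspace. This defines $k_\g$. The first description shows that it does not depend on $v$, and the second that it does not depend on the coordinate. Taking limits of unit eigenvectors shows that it is locally constant.

For (2), take $X$ generic and evaluate $Q$ at the point $z=1$ of each neck. We obtain commuting operators close to the $C_\g$, $\g\in\Gamma$. Choose a linear combination separating the joint eigenvalues of the $C_\g$. By continuity of its eigenvalues, exactly $K(\Gamma,k)$ joint eigenvalues of $Q$ have labels $k$.
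\end{proof}

\section{Differentials with closed vertical trajectories}

We use the following extension of Strebel's theorem.

\begin{theorem}[Liu \cite{Li}]
Let $X\in\cT$, let $\Gamma$ be a multicurve, and let $h\in[0,\infty)^\Gamma$. There is a unique $q_{X,h}\in\cQ$ on $X$ with the following property. Its non-critical vertical trajectories are closed, and they sweep out one punctured disc at each pole and one cylinder of height $h_\g$, homotopic to $\g$, for each $\g$ with $h_\g>0$.
\end{theorem}

We set $h_\delta=0$ for $\delta\notin\Gamma$. The cylinder around $\g$ has circumference $x_\g=i(q_{X,h},\g)$, and $h_\g/x_\g\le\mu_\g$.

For $h=0$, the map $X\mapsto G(q_{X,0})$ is the classical homeomorphism $\cT\to\cA$ of Strebel, Harer, Mumford and Thurston \cite{St,Ha}. We orient $\cA$ by means of it and of the complex structure of $\cT$.

\begin{lemma}\label{JS}
{\rm(1)} Each cylinder of $q_{X,h}$ has circumference at most $(\sum\ell_i+\sum h_\g)/\min_{h_\g>0}\mu_\g$.

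{\rm(2)} A bound on the circumferences gives a bound on $\|q_{X,h}\|$, independent of $X$, $\Gamma$ and $h$.

{\rm(3)} Consider a sequence of differentials $q_{X,h}$ with bounded circumferences, and of curves $\delta$ with $\mu_\delta\to\infty$. Along a subsequence, $h_\delta/\mu_\delta$ has a limit $\lambda$ and the necks around $\delta$ have circumference $\lambda$.
\end{lemma}

\begin{proof}
(1) Let $x=x_\g$ be the largest circumference. Use the metric $|q|^{1/2}$, replaced by $0$ beyond depth $x$ in each punctured disc. Its area is at most $x(\sum\ell_i+\sum h_\delta)$. A curve homotopic to $\g$ either avoids the deleted parts or crosses a collar of height $x$. In both cases its length is at least $x$. Hence $1/\mu_\g\ge x/(\sum\ell_i+\sum h_\delta)$.

(2) Suppose that $\|q\|\to\infty$ along a sequence. Place at $\infty$ an unmarked point where $|q|/\omega_X^2\ge\|q\|/2$. Normalize the marked set to contain $0$ and to have diameter $1$. On $|z|>2$ the metric $\omega_X$ is then comparable to $|dz|/|z|^2$. So a subsequence of $q/\|q\|$ converges near $\infty$ to a holomorphic differential that does not vanish at $\infty$. Thus $q$ has embedded flat discs of unbounded radius. This is impossible, because closed vertical trajectories of bounded length are dense.

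(3) Pass to a subsequence with limit $a\,dz^2/z^2$. If $h_\delta>0$, then $h_\delta/\mu_\delta\le x_\delta$, and $x_\delta$ is at most the length of the unit circle. So
$$\limsup h_\delta/\mu_\delta\le2\pi\sqrt{|a|},$$
which settles the case $a=0$.

Let $a\ne0$ and $0<\eps<1$. By \eqref{laurent}, eventually $|z^2q-a|<\eps|a|$ on a round annulus $B'$ of modulus $\mu_\delta-O_\eps(1)$. Removing two end pieces of bounded modulus, we get an annulus $B$ such that every closed vertical trajectory meeting $B$ stays in $B'$. Such a trajectory cannot bound a disc without poles, so it is homotopic to $\delta$. Hence $h_\delta>0$, and $B$ lies in the closure of the cylinder around $\delta$.

The integral of $\sqrt q$ over this trajectory is $\pm ix_\delta$. It equals the integral over the unit circle, which tends to $\pm2\pi i\sqrt a$. Thus $a>0$ and $x_\delta\to\lambda:=2\pi\sqrt a$. Comparing areas,
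$$x_\delta h_\delta\ge\int_B|q|\ge(1-\eps)\lambda^2\big(\mu_\delta-O_\eps(1)\big).$$
Therefore $h_\delta/\mu_\delta\to\lambda$.
\end{proof}

For $h\in\R^\Gamma$ write $|h|=(|h_\g|)_\g$. Let $O_\Gamma\subset\cT\times\R^\Gamma$ be the set where $G(q_{X,|h|})$ is connected.

\begin{lemma}\label{chart}
The differential $q_{X,h}$ is continuous in $(X,h)$, and the set $O_\Gamma$ is open. The map $(X,h)\mapsto(G(q_{X,|h|}),h)$ is an orientation preserving homeomorphism $O_\Gamma\to\cA\times\R^\Gamma$.
\end{lemma}

\begin{proof}
Let $(X_j,h_j)\to(X,h)$. The differentials are bounded by Lemma \ref{JS}(1),(2). The vertical foliation of any limit has the same intersection numbers with curves as $\sum h_\g\g$. These numbers determine the foliation outside the punctured discs \cite[Expos\'e 11]{FLP}. So the limit is $q_{X,h}$. By Lemma \ref{open}, the set $O_\Gamma$ is open and our map is continuous.

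Bijectivity is Thurston's rectangle construction; compare \cite{GM}. Let $F\in\cA$ and $h\ge0$. Draw the curves with $h_\g>0$ in minimal position with the edges of $F$, and draw a small circle around each marked point. For each crossing of $\g$ with $e$, take a rectangle with horizontal side $h_\g$ and vertical side $w_e$. For each crossing of $e$ with a small circle, take a horizontal half-strip of width $w_e$. Glue the pieces belonging to consecutive crossings.

Outside the small circles, each complementary region of the drawing is a disc with $2r\ge4$ sides, and it gives a point of cone angle $r\pi$. The result is therefore a differential $q_{X,h}$ with graph $F$. Conversely, any $q_{X,h}$ with graph $F$ is cut into exactly these pieces by its strips, cylinders and punctured discs. Indeed their core curves are in minimal position, and this position is unique up to isotopy.

By invariance of domain the map is a homeomorphism. It preserves orientation along $h=0$, by our choice of orientation on $\cA$. Since the target is connected, it does so everywhere.
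\end{proof}

We denote the inverse map by $(F,h)\mapsto(X(F,h),h)$.

\begin{lemma}\label{graft}
Fix $F\in\cA$ and $\Gamma$, and put $x_\g=i(F,\g)$. On the surfaces $X(F,h)$, $h\in[0,\infty)^\Gamma$, the moduli $\mu_\delta$ with $\delta\notin\Gamma$ are uniformly bounded. For each $\eps>0$ there is $C_\eps$ such that
$$h_\g/x_\g\le\mu_\g\le(1+\eps)h_\g/x_\g+C_\eps\qquad(\g\in\Gamma).$$
\end{lemma}

\begin{proof}
The lower bound was noted above. The circumferences $x_\g$ do not depend on $h$. So Lemmas \ref{JS}(3) and \ref{neck} show that $i(F,\delta)-h_\delta/\mu_\delta\to0$ along any sequence of pairs $(h,\delta)$ with $\mu_\delta\to\infty$. Since $i(F,\cdot)$ has a positive lower bound, both upper bounds follow.
\end{proof}

\section{Counting}\label{s:count}

The map $G$ is defined and continuous on an open subset of $\cH$, with values in $\cA$. Both are oriented manifolds of dimension $2n-6$. When $G^{-1}(F)\cap\cH$ is compact, we define $N(F)$ to be the degree of $G$ over $F$. Where the graph is a triangulation, the widths are imaginary parts of periods of $\sqrt q$, hence real analytic. By Sard's theorem, for almost every $F$ the fibre is then finite and $N(F)$ is the sum of the signs of the Jacobians.

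\begin{proof}[\bf Proof of Theorem \ref{count}]
Let $\Lambda$ be the largest $\ell(k)$ for which some $K(\{\g\},k)$ is non-zero. Only curves with $i(F,\g)<\Lambda$ contribute to \eqref{formula}, so the sum is finite.

{\bf Step 1. A deformation.} For $M>M_0$ let
$$Y_M=\{q\in\cH:\mu_\g\le2M\text{ for all }\g\}.$$
For $q\in Y_M$ lying over $X$, define
$$h_\g(q)=\begin{cases}2\ell(k_\g(q))\,(\mu_\g(X)-M)&\text{if }\mu_\g(X)>M,\\0&\text{otherwise.}\end{cases}$$
These heights are continuous and are supported on a multicurve. Put
$$\sigma_t(q)=(1-t)\,q+t\,q_{X,h(q)}\in\cQ,\qquad0\le t\le1 .$$
By Lemma \ref{JS}(1), the cylinders of $q_{X,h(q)}$ have circumference at most $C_1=\sum\ell_i+2(n-3)\Lambda$. Hence $\|\sigma_t(q)\|$ is bounded independently of $M$, $q$ and $t$.

{\bf Step 2. No solution reaches the boundary.} Suppose that, along a sequence $M\to\infty$, there are $q\in Y_M$, $t$ and $\g$ with $G(\sigma_t(q))=F$ and $\mu_\g=2M$. We may assume that the label $k=k_\g(q)$ is constant. By Lemma \ref{label}, the necks of $q$ have circumference $\ell(k)$. Since $h_\g(q)/\mu_\g=\ell(k)$, Lemma \ref{JS}(3) shows that the same is true of $q_{X,h(q)}$ along a subsequence, and hence of $\sigma_t(q)$.

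Lemma \ref{neck} now gives $i(F,\g)\to\ell(k)$. Only finitely many values $i(F,\g)$ lie in a bounded interval, so $F$ is resonant. This is a contradiction. The same argument, applied to $q$ alone, shows that all moduli are bounded on $G^{-1}(F)\cap\cH$.

Take $M$ large. By Lemma \ref{compact} and the properness of $\cH\to\cT$, the set
$$\{(q,t)\in Y_M\times[0,1]:G(\sigma_t(q))=F\}$$
is compact. On it every $\mu_\g$ is less than $2M$, and its slice $t=0$ is the whole fibre of $G$ in $\cH$. So this fibre is compact. By homotopy invariance, $N(F)$ is the degree of $G\circ\sigma_1$ over $F$.

{\bf Step 3. Locating the solutions for $t=1$.} Suppose that $G(\sigma_1(q))=F$, and let $\Gamma$ be the support of $h(q)$. Then $i(F,\g)\le C_1$ for all $\g\in\Gamma$. The multicurves with this property form a finite family. It does not depend on $M$, and it includes all multicurves contributing to \eqref{formula}.

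We have $X=X(F,h(q))$. By Lemma \ref{graft}, for large $M$ the surface $X$ lies in
$$\cT_\Gamma=\{M<\mu_\g<2M\text{ for }\g\in\Gamma,\ \ \mu_\delta<M\text{ for }\delta\notin\Gamma\}.$$
These sets are open and disjoint. Over $\cT_\Gamma$ the space $\cH$ splits according to the labels $k$ on $\Gamma$, and the part with labels $k$ has degree $K(\Gamma,k)$. If some $k_\g=1$, this part contains no solution, because $h_\g$ vanishes on it.

Otherwise put $\lambda_\g=\ell(k_\g)>0$. On the part with labels $k$, the map $G\circ\sigma_1$ is the projection to $\cT_\Gamma$ followed by
$$\psi(X)=G(q_{X,H(X)}),\qquad H_\g(X)=2\lambda_\g(\mu_\g(X)-M).$$
Put $x_\g=i(F,\g)$. We may assume $K(\Gamma,k)\ne0$, so that $x_\g\ne\lambda_\g$. It remains to show that $\psi$ has degree $(-1)^{|\Gamma|}$ over $F$ if $\lambda_\g>x_\g$ for all $\g\in\Gamma$, and degree $0$ otherwise.

{\bf Step 4. The local degrees.} For $\Gamma=\emptyset$, the map $\psi$ is a restriction of Strebel's homeomorphism, and its degree is $1$ for large $M$. For $\Gamma\neq\emptyset$, consider
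$$\Xi(X,h)=\big(G(q_{X,h}),\,h-H(X)\big)\qquad\text{on }\{(X,h)\in O_\Gamma:X\in\cT_\Gamma,\ h>0\}.$$
In the coordinates $(X,h-H(X))$, the map $\Xi$ preserves the second component. So its degree over $(F,0)$ is the degree of $\psi$ over $F$. In the coordinates $(G(q_{X,h}),h)$ of Lemma \ref{chart}, it preserves the first component. So the same number is the degree over $0$ of
$$\phi(h)=h-H(X(F,h))\qquad\text{on }B_M=\{h>0:X(F,h)\in\cT_\Gamma\}.$$

Write $h=Mu$ and let $B=\prod_\g(x_\g,2x_\g)$. By Lemma \ref{graft}, for large $M$ the set $B_M/M$ contains any given compact subset of $B$ and lies in any given neighbourhood of $\overline B$. Moreover $\phi(Mu)/M$ converges uniformly on bounded sets to the affine map with components
$$u_\g-2\lambda_\g(u_\g/x_\g-1).$$
This component equals $x_\g>0$ at $u_\g=x_\g$, and $2(x_\g-\lambda_\g)\ne0$ at $u_\g=2x_\g$. If some $\lambda_\g<x_\g$, the affine map has no zero in $\overline B$. Otherwise it has exactly one zero, which lies in $B$, and every component is decreasing. The degree is then $(-1)^{|\Gamma|}$. Summing over $(\Gamma,k)$ gives \eqref{formula}.
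\end{proof}

\begin{example}
Take cubic maps with four simple critical points, and let $F$ be a tetrahedron. By \eqref{vertex}, opposite edges have equal widths $a,b,c$, with $a+b+c=\sqrt6\,\pi$. Here $K(\emptyset)=2$. Each curve has $K=1$ for the labels $1$ and $3$, and $\ell(3)=4\pi$. Three curves have intersection numbers $2(L-a)$, $2(L-b)$ and $2(L-c)$ with $F$. All others have at least $2L>4\pi$. Hence, if none of $a,b,c$ equals $(\sqrt6-2)\pi$,
$$N(F)=2-\big(\text{the number of entries of $(a,b,c)$ exceeding }(\sqrt6-2)\pi\big).$$
So $N=1$ near the corners of the triangle of weights, and $N=-1$ around the regular tetrahedron.
\end{example}

\section{Rational maps in a wide strip}

The next lemma gives inequalities that hold for each individual map. Part (1) uses a convexity argument of the kind that is classical in univalence criteria; compare \cite{N}.

\begin{lemma}\label{strip}
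Let a strip of $q_f$ have width $w$ and ends $c,c'$.

{\rm(1)} If $w\ge\pi$, then $f(c)\ne f(c')$.

{\rm(2)} If $w\ge2.41\pi$, then $f$ takes in the strip every value other than $f(c)$ and $f(c')$.
\end{lemma}

\begin{proof}
Parametrize the strip by a univalent map $g$ on $\{|\im s|<\pi/2\}$, with $g^*q_f=(w/\pi)^2ds^2$. Write $\theta=\im s$ and $g(s)=g_0(e^s)$. The map $g_0$ is univalent in the right half-plane, so the Kraus--Nehari inequality \cite{N} gives $|S_{g_0}(\xi)|\le\frac32(\re\xi)^{-2}$. By the chain rule, $|S_g+\frac12|\le\frac32\cos^{-2}\theta$.

The map $\varphi=f\circ g$ is locally injective, and $S_\varphi=-w^2/\pi^2+S_g$. The function $y=\varphi/\sqrt{\varphi'}$ is holomorphic and has the same zeros as $\varphi$. It satisfies $y''=Uy$ with $U=-S_\varphi/2$, and
\begin{equation}\label{potential}
\re U\ge v(\theta):=\frac{w^2}{2\pi^2}+\frac14-\frac3{4\cos^2\theta}.
\end{equation}
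Along a horizontal line we have
\begin{equation}\label{convex}
(|y|^2)''=2|y'|^2+2\re U\,|y|^2 .
\end{equation}

Normalize $f$ so that $f(c)$ and $f(c')$ are finite. At an end of local degree $m$, the coordinate $\zeta$ of Section \ref{s:graphs} is a constant multiple of $e^{\kappa s}$, with $\kappa\ne0$ real. So $|\varphi'|$ is comparable to $|\zeta|^m$. Therefore $y\to0$ at that end if the critical value is $0$, and $y\to\infty$ otherwise.

(1) If $f(c)=f(c')$, we may take this value to be $0$. Since $v(0)\ge0$, the function $|y|^2$ is convex on the real line. It tends to $0$ at both ends, so it vanishes identically, which is absurd.

(2) Suppose that a value other than $f(c)$ and $f(c')$ is omitted, and take it to be $0$. For $|\theta|\le\pi/3$ we have
$$v(\theta)\ge3.154-\tfrac34\cos^{-2}\theta>0 .$$
By \eqref{convex}, on each of these horizontal lines $|y|^2$ has positive second derivative, and it tends to $\infty$ at both ends. So it has a unique minimum point $s(\theta)$, which depends smoothly on $\theta$. At this point $y'/y=i\rho(\theta)$ with $\rho$ real.

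The Riccati equation gives $i\rho'=(U+\rho^2)s'(\theta)$. Since $\im s'=1$ and $\re(U+\rho^2)>0$, we obtain
$$\rho'=\frac1{\re\big(1/(U+\rho^2)\big)}\ge\re U+\rho^2\ge v+\rho^2 .$$
Put $\eta=\cos(3\theta/2)$ and integrate over $[-\pi/3,\pi/3]$:
$$\int v\eta^2\le\int(\rho'-\rho^2)\eta^2=\int(-2\rho\eta\eta'-\rho^2\eta^2)\le\int\eta'^2=\frac94\int\eta^2 .$$
On the other hand,
$$\int\eta^2=\frac\pi3,\qquad\int\frac{\eta^2}{\cos^2\theta}=3\sqrt3-3\log(2+\sqrt3)<1.2\cdot\frac\pi3 .$$
Hence $\int v\eta^2>(3.154-0.9)\int\eta^2>\frac94\int\eta^2$, a contradiction.
\end{proof}

\section{Simple critical points and perfect matchings}\label{s:match}

In this section all $m_i=2$. Note that $L=\sqrt6\,\pi>2.44\pi$. For a perfect matching $D$ put $i(D,\g)=\sum_{e\in D}i(e,\g)$.

\begin{proposition}\label{heavy}
Let $F\in\cA$ have a perfect matching $D$ whose edges have width greater than $2\pi$. Suppose that $i(F,\g)>L$ for every curve with $i(D,\g)=1$.

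{\rm(1)} If $F$ is not resonant, then $N(F)=1$.

{\rm(2)} If the edges of $D$ have width greater than $2.41\pi$, then $F$ is the graph of a rational map, whether it is resonant or not.
\end{proposition}

Part (2) is needed because, on a graph that is not a triangulation, all the weights satisfying \eqref{vertex} may be resonant.

\begin{proof}
We first observe that every curve satisfies
\begin{equation}\label{star}
i(F,\g)>\ell(r+1),\qquad\text{where }r=i(D,\g).
\end{equation}
For $r=0$ this is clear, and for $r=1$ it is the hypothesis. For $r\ge2$ we have $\ell(r+1)=\pi\sqrt{2r(r+2)}\le2\pi r<i(F,\g)$.

(1) Let $\Pi_\g$ be the orthogonal projection of $V$ onto the sum of the eigenspaces of $C_\g$ whose labels satisfy $\ell(k)>i(F,\g)$. Formula \eqref{formula} reads
$$N(F)=\sum_\Gamma(-1)^{|\Gamma|}\Tr\prod_{\g\in\Gamma}\Pi_\g .$$
For $e\in D$ let $\g_e$ be the boundary of a neighbourhood of $e$. Its possible labels are $1$ and $3$, and $0<i(F,\g_e)\le2(L-w_e)<\ell(3)$. So $E_e=1-\Pi_{\g_e}$ projects the two factors at the ends of $e$ onto the invariant line in $V_2\otimes V_2$.

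Split each multicurve into the curves of the form $\g_e$ and a remainder $\Gamma'$, drawn in minimal position with $D$. Summing over the first part gives
$$N(F)=\sum_{\Gamma'}(-1)^{|\Gamma'|}\Tr\Big(\prod_{\g\in\Gamma'}\Pi_\g\prod_{e\in D,\ e\cap\Gamma'=\emptyset}E_e\Big).$$
All the projections in a given term commute.

If $\Gamma'\ne\emptyset$, choose $\g\in\Gamma'$ bounding a disc that contains no other curve of $\Gamma'$. At most $r=i(D,\g)$ vertices in this disc are ends of edges of $D$ meeting $\g$. The other vertices in the disc are matched by edges disjoint from $\Gamma'$. On the range of $\prod E_e$ these pairs form trivial representations, so the label of $\g$ is at most $r+1$. By \eqref{star}, $\Pi_\g$ vanishes on this range.

Only $\Gamma'=\emptyset$ remains. The projection $\prod_{e\in D}E_e$ has rank one, so $N(F)=1$.

(2) The hypotheses are open conditions on $F$. Choose non-resonant $F_j\to F$. By (1), there are rational maps $f_j$ with $G(f_j)=F_j$. If the moduli stay bounded, Lemma \ref{compact} gives a map with graph $F$, since $\cH$ is closed.

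Otherwise, along a subsequence, there are curves $\g_j$ with $\mu_{\g_j}\to\infty$ and with a constant label $k$. By Lemmas \ref{label} and \ref{neck}, $i(F_j,\g_j)\to\ell(k)$. So we may assume that $\g_j=\g$ is constant. Then $i(F,\g)=\ell(k)$, and in particular $k\ge2$. Put $r=i(D,\g)$. We show that $k\le r+1$, which contradicts \eqref{star}.

In neck coordinates $S_{f_j}\to S_{z^k}$ on $\C^*$. After composing with M\"obius transformations, we may assume that $f_j\to z^k$ near the unit circle and that $\infty$ is not a critical value of $f_j$. Suppose that the unit disc contains $b$ critical points and $p$ poles of $f_j$. For large $j$, the argument principle applied to $f_j'$ gives
$$b-2p=k-1 .$$
The unit circle is transverse to the horizontal foliation, so it meets the edges minimally. Hence the unit disc contains at least $(b-r)/2$ entire strips belonging to $D$. By Lemma \ref{strip}(2), each of them contains a pole. Thus $2p\ge b-r$, that is, $k-1\le r$.
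\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{simple}]
Let $D$ be a perfect matching, and let $\bar w$ be the average of the indicator vectors of all perfect matchings. Give $G$ the weights
$$w=L\big((1-\eps)\mathbf 1_D+\eps\bar w\big).$$
They satisfy \eqref{vertex}, and they are positive by (i). For small $\eps>0$ the edges of $D$ have width greater than $2.41\pi$.

If $i(D,\g)=1$, the set $A$ of vertices on one side of $\g$ has odd cardinality between $3$ and $n-3$. Every perfect matching has an edge leaving $A$, and by (ii) some perfect matching has more than one. So the edges leaving $A$ have total width greater than $L$, and each of them meets $\g$. Proposition \ref{heavy}(2) realizes $w$. Letting $\eps\to0$ proves the assertion on limits.

It remains to treat the two families in the last sentence of the theorem. Their members are $3$-connected. By Edmonds, Lov\'asz and Pulleyblank \cite{ELP}, a $3$-connected graph satisfies (i) and (ii) if the deletion of any two vertices leaves a graph with a perfect matching. Suppose that this fails. By Tutte's theorem there is a set $S$ of $s\ge2$ vertices such that $G-S$ has at least $s$ components of odd order.

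If $G$ is $4$-connected, each of these components has at least four neighbours in $S$. Contracting $s$ of them gives a simple bipartite planar graph with $2s$ vertices and at least $4s$ edges. This contradicts Euler's formula.

If $G$ is a simple triangulation satisfying (i), every perfect matching matches all of $S$ to the odd components. So no edge has both ends in $S$. The neighbours of each vertex of $S$ then form a cycle avoiding $S$. Hence $G-S$ is connected, again a contradiction.
\end{proof}

\section{Gluing pairs of pants}\label{s:glue}

The last two theorems come from the most resonant graphs.

\begin{proposition}\label{glue}
Let $F\in\cA$. Suppose that a labelled pants decomposition $(\cP,k)$ satisfies $K(\cP,k)=1$ and $i(F,\g)=\ell(k_\g)$ for all $\g\in\cP$. Then $F$ is a limit in $\cA$ of graphs of rational maps.
\end{proposition}

\begin{proof}
Let $Z_\eps\subset\cT$ be the set where all curves of $\cP$ have hyperbolic length $\eps$. The Fenchel--Nielsen twists identify $Z_\eps$ with $\R^{n-3}$, in such a way that the Dehn twists around $\cP$ act as the unit translations. As $\eps\to0$, the moduli of the curves of $\cP$ tend to $\infty$ uniformly on $Z_\eps$.

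By Lemma \ref{label}(2), the part of $\cH$ with labels $k$ has degree one. So over $Z_\eps$ it is a continuous section $X\mapsto q_X$. By uniqueness, this section commutes with the Dehn twists. By Lemmas \ref{label}(1) and \ref{neck}, $i(q_X,\g)\to\ell(k_\g)>0$ uniformly on $Z_\eps$.

Let $(x_\g,\tau_\g)$ be the Dehn--Thurston coordinates of the horizontal foliation of $q_X$. The map $X\mapsto(\tau_\g/x_\g)_\g$ is a continuous self-map of $\R^{n-3}$ that commutes with integer translations. It is therefore onto. Choose $X_\eps$ at which these ratios agree with those of $F$. The coordinates of $q_{X_\eps}$ then tend to those of $F$. Since $\cA$ is open in these coordinates, $G(q_{X_\eps})\to F$.
\end{proof}

Recall the Clebsch--Gordan rule: $\langle a,b,c\rangle=1$ if $a+b+c$ is odd and the strict triangle inequalities hold, and $\langle a,b,c\rangle=0$ otherwise.

\begin{proof}[\bf Proof of Theorem \ref{all}]
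(a) This follows from Lemma \ref{strip}(1).

(b) Each triangle of $G$ has three distinct vertices. So the sides opposite to a vertex connect its neighbours without passing through it, and $G$ is $2$-connected. By the $st$-numbering theorem \cite{LEC}, the vertices can be ordered $v_1,\dots,v_n$ so that $v_1v_n$ is an edge and every other vertex has both an earlier and a later neighbour.

The set $A_j=\{v_1,\dots,v_j\}$ and its complement both span connected subgraphs. So for $2\le j\le n-2$ there is a curve $\g_j$ that crosses each edge leaving $A_j$ once and meets no other edge. These curves are nested, and they form a pants decomposition $\cP$. Its pairs of pants correspond to the partitions of the vertices into $A_{j-1}$, $\{v_j\}$ and the rest, for $2\le j\le n-1$. Any two of these three parts are joined by an edge. Hence the three boundary measures of each pair of pants satisfy the strict triangle inequalities.

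The $n$ vertex sums and the $n-3$ numbers $i(\cdot,\g_j)$ are linearly independent forms in the weights. Indeed, a relation would give two different families of disjoint closed curves, possibly surrounding single vertices, with the same intersection numbers with all edges. But these numbers determine such a family.

For large $t$, choose odd integers $m_i$ and $k_j$ such that $\ell(m_i)$ and $\ell(k_j)$ are within $O(1)$ of the values of these forms at $tw$. Since $\ell(m)=\sqrt2\,\pi m+O(1)$, the Clebsch--Gordan rule gives $K(\cP,k)=1$. By independence, there are weights $tw+O(1)$ at which the forms take exactly the values $\ell(m_i)$ and $\ell(k_j)$. These weights are positive for large $t$. Now apply Proposition \ref{glue}, and note that the weighted graphs on a given triangulation form an open subset of $\cA$.

(c) By (a), a rescaled limit has no loop. For the converse it suffices, by (b), to extend any graph without loops to a triangulation without loops. First join its components by new edges. Then consider a face with at least four sides, and four consecutive corners at vertices $a,b,c,d$. By the Jordan curve theorem we cannot have both $a=c$ and $b=d$. So the face has a diagonal that is not a loop. Add it and repeat.
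\end{proof}

The exclusion of loops in (b) cannot simply be dropped. If one vertex $c_1$ meets every edge, then $\ell_1\ge\sum_{i>1}\ell_i$. This never happens for a rational map with $n\ge3$, because $m_1-1\le\sum_{i>1}(m_i-1)$ and the function $r\mapsto\ell(r+1)$ is increasing and strictly subadditive.

\begin{proof}[\bf Proof of Theorem \ref{fail}]
Take ten vertices $v_1,\dots,v_{10}$, with all $m_i=2$. Take nested loops $\g_j$ around $\{v_1,\dots,v_j\}$, for $1\le j\le9$, with labels
$$(k_1,\dots,k_9)=(2,3,4,3,4,5,4,3,2).$$
The loops $\g_1$ and $\g_9$ surround single vertices. The other seven form a pants decomposition with $K=1$. Put
$$x_j=\ell(k_j),\qquad a_j=\tfrac12(L+x_{j-1}-x_j),\qquad b_j=L-a_j .$$
Foliate the pair of pants between $\g_{j-1}$ and $\g_j$ as follows. An interval of measure $a_j$ on $\g_{j-1}$ runs into $v_j$. An interval of measure $b_j$ on $\g_j$ issues from $v_j$. The remaining leaves cross from $\g_{j-1}$ to $\g_j$.

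For any choice of twists, each regular leaf joins a vertex to a later one, and each vertex other than $v_1$ is joined to an earlier one. So we obtain $F\in\cA$ satisfying the hypothesis of Proposition \ref{glue}. The twist along $\g_{j-1}$ lets us place the interval absorbed by $v_j$ wherever we wish.

In units of $L$, and to four decimal places,
$$x_2=x_4=1.6330,\quad b_2=0.8165,\quad a_3=b_4=a_5=0.1985,\quad a_4=0.8015,\quad a_6=0.2038 .$$
Place the interval absorbed by $v_3$ outside the leaves issuing from $v_2$, and the interval absorbed by $v_4$ inside them. On $\g_4$, the leaves issuing from $v_2$ and $v_4$ then form an interval of measure $b_2-a_4+b_4>0.213L>a_6$. Place the interval absorbed by $v_5$ outside these leaves, and the interval absorbed by $v_6$ inside them.

The edges within $A=\{v_2,v_4,v_6\}$ now have total width $a_4+a_6$. So the edges leaving $A$ have total width
$$3L-2(a_4+a_6)=L+\ell(3)-2\ell(4)+\ell(5)<0.99L .$$
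By Proposition \ref{glue}, the same strict inequality holds for the graph of a rational map with ten simple critical points. Such a map has degree $6$.
\end{proof}

\section{Open problems}\label{s:open}

Theorem \ref{simple} gives a sufficient condition, and we do not claim that it is necessary. Since $N(F)$ is a signed number, its vanishing does not prove that $F$ fails to occur. Theorem \ref{fail} shows that the inequalities of matching theory cannot by themselves supply the missing obstructions. Is there a triangulation that carries positive weights satisfying \eqref{vertex} with all $m_i=2$, but is not the graph of a map with simple critical points?

A second question concerns connected graphs satisfying (i) but not (ii). For these graphs some inequality \eqref{odd} with $3\le|A|\le n-3$ is an equality on the whole matching polytope, and our argument does not apply. If they all occur, then a connected bipartite graph comes from a map with simple critical points if and only if each of its edges lies in a perfect matching.

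Finally, it would be interesting to know whether the compact fibres in Theorem \ref{count} are always finite, and by how much their cardinality can exceed $|N(F)|$.

\end{document}
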